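\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[A short proof of the growth estimate on $L^p$]{A short proof of the growth estimate for eventually positive Kreiss bounded $C_0$-semigroups on $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arnold and Coine showed that a Kreiss bounded, uniformly eventually positive $C_0$-semigroup on $L^p$, $1<p<\infty$, satisfies $\|T_t\|=\mathcal{O}(t/\log(t)^{\max\{1/p,1/p'\}})$. We give a short, self-contained proof. It rests on a single inequality, obtained by sliding a time window along an orbit, and it yields the stronger bound $\mathcal{O}(t^{1-\epsilon})$ recently found by Arnold. It needs neither the adjoint semigroup nor a convolution theorem. The corresponding estimates on (AL)- and (AM)-spaces follow from the same inequality.
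\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(T_t)_{t\ge0}$ is a $C_0$-semigroup with generator $-A$ on a complex Banach space $X\neq\{0\}$, and $R_\lambda=(\lambda+A)^{-1}$. The semigroup is \emph{Kreiss bounded} if $R_\lambda$ exists whenever $\operatorname{Re}\lambda>0$ and, for some constant $C\ge1$,
\begin{equation}\label{kreiss}
\norm{R_\lambda}\le \frac{C}{\operatorname{Re}\lambda}.
\end{equation}
It is \emph{Abel bounded} if the same holds for real $\lambda>0$. When $X$ is a Banach lattice with positive cone $X_+$, the semigroup is \emph{individually eventually positive} if the orbit of each $x\in X_+$ stays in $X_+$ from some time $t_x$ on. It is \emph{uniformly eventually positive} if one such time serves for all $x\in X_+$.

The Kreiss condition alone does not exclude exponential growth \cite{EZ}. On $L^p$, positivity does exclude it, by Weis's theorem that the growth bound equals the spectral bound \cite{Weis95,Weis98}. Vogt \cite{Vogt} extended that theorem to uniformly eventually positive semigroups. Rozendaal and Veraar \cite{RV} obtained $\|T_t\|=\mathcal{O}(t)$ for positive Kreiss bounded semigroups on $L^p$. The main theorem of Arnold and Coine \cite[Theorem 3.1]{AC} improves this to
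\[
\norm{T_t}=\mathcal{O}\left(\frac{t}{\log(t)^{\max\{1/p,1/p'\}}}\right),\qquad 1<p<\infty,\quad \frac1p+\frac1{p'}=1,
\]
and only requires uniform eventual positivity. They adapt Vogt's argument to get the orbit estimate $\int_0^t\|T_sx\|^p\,ds\lesssim t^p\|x\|^p$, and then pair orbits of the semigroup with orbits of its adjoint.

Two later proofs reach $\mathcal{O}(t^{1-\epsilon})$ for some $\epsilon>0$. Arnold \cite[Theorems 1.1 and 1.2]{Arnold} keeps the orbit estimate and adds a bound for certain triangular operators on $L^p(\mathbb{R};L^p)$. This bound comes from Weis's convolution theorem \cite{Weis98} for positive semigroups, and from a domination principle for individually eventually positive ones. He tests it on an orbit multiplied by a negative power of its norm, deduces a comparison between consecutive time scales, and iterates. Coine, Laforge and Ricard \cite[Theorems 3.4 and 3.9]{CLR} treat positive semigroups, also on noncommutative $L^p$-spaces. Their proof, the shortest earlier one known to us, has two stages. They first bound the averages $\int_{t-1}^tT_u\,du$, using an inequality for products of Ces\`aro sums, the superadditivity of $\|\cdot\|^p$ on the positive cone, and an iteration. They then pass from the averages to $T_t$ by the convolution theorem, which they establish in their setting by a Schur test and interpolation.

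Our purpose is to show that one elementary inequality is enough. Rescale time so that $T_u\ge0$ for $u\ge1$, and put
\[
N_x(a,b)=\left(\int_a^b\norm{T_sx}^p ds\right)^{1/p}.
\]
The inequality says that any time window controls the future of the orbit: for some constant $K$,
\begin{equation}\label{window}
N_x(b+1,t)\le K\,\frac{t-a}{b-a}\,N_x(a,b)\qquad(x\in X,\ 0\le a<b\le t-1).
\end{equation}
The window $[0,1]$ gives the orbit estimate, and the windows $[t-3h,t-2h]$ give the comparison between scales. Together they give $\|T_t\|=\mathcal{O}(t^{1-\epsilon})$. This removes the triangular operators, the weights and the separate orbit estimate from \cite{Arnold}, the product and superadditivity inequalities from \cite{CLR}, and the convolution theorem from both. Eventual positivity only accounts for the shift from $b$ to $b+1$. Apart from basic semigroup theory, the proof uses a Neumann series, Fubini's theorem, H\"older's inequality with its converse, and Minkowski's inequality.

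The growth rates are not new, and two ideas are borrowed. The function $(\int_I|T_sx|^p\,ds)^{1/p}$ and its treatment by duality come from Vogt \cite{Vogt}, whose argument starts from a window $I$ of length one, as does \cite[Proposition 3.2]{AC}. The final iteration is the classical hole-filling argument, applied to this problem by Arnold \cite[Lemma 3.1]{Arnold}. Our contribution is to let the window vary, so that \eqref{window} supplies everything the iteration needs, and to prove \eqref{window} directly.

Section \ref{S2} derives from \eqref{kreiss} a Ces\`aro bound for positive orbits. Section \ref{S3} proves \eqref{window} and the main result, Theorem \ref{main}. Section \ref{S4}, which is not needed for that theorem, recovers the estimates of \cite{AC} on (AL)- and (AM)-spaces.

\section{From the Kreiss condition to a Ces\`aro condition}\label{S2}

The following lemma is our only use of the resolvent. Statements of this kind are well known (compare \cite[Proposition 2.6]{AC}). We include a proof, by the usual Neumann series argument for positive resolvents.

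\begin{lemma}\label{cesaro}
Let $(T_t)_{t\ge0}$ be Abel bounded on a Banach lattice $X$, with constant $C\ge1$. If $T_sz\ge0$ for all $s\ge0$, then
\[
\norm{\int_0^tT_sz\,ds}\le eCt\norm{z}\qquad(t>0).
\]
\end{lemma}

\begin{proof}
Such vectors $z$ form a closed convex cone $P$, invariant under the semigroup. For large $\lambda$ we have $R_\lambda z=\int_0^\infty e^{-\lambda s}T_sz\,ds$, so $R_\lambda P\subseteq P$. This inclusion passes from $\lambda$ to every $\nu\in[(1-\frac1{2C})\lambda,\lambda]$, because $R_\nu=\sum_{n\ge0}(\lambda-\nu)^nR_\lambda^{n+1}$. It therefore holds for all $\lambda>0$. For $z\in P$ and $\lambda=1/t$ we get
\[
0\le e^{-1}\int_0^tT_sz\,ds\le\int_0^te^{-\lambda s}T_sz\,ds=R_\lambda z-e^{-\lambda t}T_tR_\lambda z\le R_\lambda z,
\]
and $\|R_\lambda z\|\le Ct\|z\|$.
\end{proof}

From now on, $M=\sup_{0\le s\le1}\|T_s\|$. Replacing $(T_t)_{t\ge0}$ by $(T_{\tau t})_{t\ge0}$, $\tau>0$, affects neither \eqref{kreiss} nor the growth rates under study. For a uniformly eventually positive semigroup we may thus assume that $T_u\ge0$ for $u\ge1$. Lemma \ref{cesaro} with $z=T_1f$ then gives
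\begin{equation}\label{ces}
\norm{\int_1^tT_uf\,du}\le eCMt\norm{f}\qquad(f\in X_+,\ t\ge1).
\end{equation}

\section{Growth rate on $L^p$-spaces under uniform eventual positivity}\label{S3}

As in \cite{AC}, $L^p=L^p(\Omega,\mu)$ for a $\sigma$-finite measure $\mu$. We choose jointly measurable representatives of orbits, so that integrals over time can be computed pointwise, almost everywhere on $\Omega$.

\begin{thm}\label{main}
Let $1<p<\infty$. Suppose that a uniformly eventually positive $C_0$-semigroup $(T_t)_{t\ge0}$ on $L^p$ is Kreiss bounded, or merely Abel bounded. Then there is $\epsilon\in(0,1)$ such that $\|T_t\|=\mathcal{O}(t^{1-\epsilon})$ as $t\to\infty$. In particular,
\[
\norm{T_t}=\mathcal{O}\left(\frac{t}{\log(t)^{\max\{1/p,1/p'\}}}\right).
\]
\end{thm}

We begin with the window inequality.

\begin{prop}\label{key}
In the setting of Theorem \ref{main}, assume that $T_u\ge0$ for $u\ge1$. Then \eqref{window} holds with $K=eCM$.
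\end{prop}

\begin{proof}
Fix $x\in L^p$. For a compact interval $I\subseteq[0,\infty)$, define a function on $\Omega$ by
\[
g_I=\left(\int_I|T_sx|^p\,ds\right)^{1/p}.
\]
Fubini's theorem gives $\|g_{[a,b]}\|=N_x(a,b)$. Let $u\ge1$ and let $\varphi$ be in the unit ball of $L^{p'}(I)$. By H\"older's inequality and the positivity of $T_u$,
\[
\left|\int_I\varphi(s)T_{s+u}x\,ds\right|=\left|T_u\int_I\varphi(s)T_sx\,ds\right|\le T_ug_I.
\]
Taking the pointwise supremum over a countable dense set of such $\varphi$, we obtain
\begin{equation}\label{slide}
g_{I+u}\le T_ug_I\qquad(u\ge1).
\end{equation}

Now let $I=[a,b]$ and $J=[b+1,t]$. A point $s\in J$ lies in $I+u$ exactly when $u\in[s-b,s-a]$, and this interval is contained in $[1,t-a]$. Thus $(b-a)\mathbf 1_J\le\int_1^{t-a}\mathbf 1_{I+u}\,du$. Multiply by $|T_sx|$ and take the $L^p$-norm in the variable $s$. Minkowski's integral inequality and \eqref{slide} give
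\[
(b-a)\,g_J\le\int_1^{t-a}g_{I+u}\,du\le\int_1^{t-a}T_ug_I\,du
\]
almost everywhere on $\Omega$. By \eqref{ces}, it follows that $(b-a)\|g_J\|\le eCM(t-a)\|g_I\|$, which is \eqref{window}.
\end{proof}

The remaining step involves only the scalar function $s\mapsto\|T_sx\|$. With Section \ref{S4} in mind, we state it without strong continuity.

\begin{lemma}\label{iterate}
Let $(T_t)_{t\ge0}$ be a semigroup of bounded operators on a Banach space $X$, with $M<\infty$ and with $s\mapsto\|T_sx\|$ measurable for each $x$. Assume \eqref{window} for some $1\le p<\infty$ and $K\ge1$, and define $\epsilon\in(0,1)$ by $3^{p\epsilon}=1+(3K)^{-p}$. Then
\[
\norm{T_t}\le 9KM^2\,t^{1-\epsilon}\qquad(t\ge3).
\]
\end{lemma}

\begin{proof}
Let $\|x\|=1$ and write $N=N_x$. For $1\le h\le t/3$, inequality \eqref{window} with $[a,b]=[t-3h,t-2h]$ gives $N(t-h,t)\le3K\,N(t-3h,t-2h)$, since $b+1\le t-h$. Hence
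\[
N(t-3h,t)^p\ge N(t-3h,t-2h)^p+N(t-h,t)^p\ge3^{p\epsilon}N(t-h,t)^p.
\]
Choose an integer $n\ge0$ with $t/9<3^n\le t/3$, and use this for $h=1,3,\dots,3^{n-1}$. As $t-3^n\ge2$, we find
\[
N(t-1,t)\le3^{-n\epsilon}N(t-3^n,t)\le9t^{-\epsilon}N(2,t).
\]
Inequality \eqref{window} with $[a,b]=[0,1]$ gives $N(2,t)\le KMt$. Finally, $\|T_tx\|\le M\|T_sx\|$ for $s\in[t-1,t]$, so $\|T_tx\|\le MN(t-1,t)\le9KM^2t^{1-\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Rescale time so that $T_u\ge0$ for $u\ge1$, then apply Proposition \ref{key} and Lemma \ref{iterate}. The logarithmic bound follows because $\log t=\mathcal{O}(t^\epsilon)$.
\end{proof}

\begin{remark}
The theorem of Weis and Vogt was not used, and for $1<p<\infty$ it follows from Theorem \ref{main}. Indeed, let $(T_t)_{t\ge0}$ be uniformly eventually positive on $L^p$ and let $\omega$ exceed the spectral bound of $-A$. The function $\lambda\mapsto\lambda\|R_{\lambda+\omega}\|$ is continuous on $[0,\infty)$ and bounded at infinity. So $(e^{-\omega t}T_t)_{t\ge0}$ is Abel bounded, and $\|T_t\|=\mathcal{O}(te^{\omega t})$.
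\end{remark}

\begin{remark}
No single $\epsilon>0$ works for all semigroups in Theorem \ref{main}; see the examples in \cite[Section 4]{CLR}.
\end{remark}

\section{Growth rate on (AL)-spaces and (AM)-spaces}\label{S4}

A Banach lattice $X$ is an (AL)-space if $\|x+y\|=\|x\|+\|y\|$ on $X_+$, and an (AM)-space if $\|x\vee y\|=\max\{\|x\|,\|y\|\}$ on $X_+$. The next statement combines \cite[Theorems 4.1 and 4.6]{AC}. Both parts reduce to Lemma \ref{iterate} with $p=1$.

\begin{thm}\label{ALAM}
Let $(T_t)_{t\ge0}$ be a Kreiss bounded $C_0$-semigroup on $X$, and assume one of the following.
\begin{enumerate}
\item $X$ is an $(\mathrm{AL})$-space and the semigroup is individually eventually positive.
\item $X$ is an $(\mathrm{AM})$-space and the semigroup is uniformly eventually positive.
\end{enumerate}
Then $\|T_t\|=\mathcal{O}(t^{1-\epsilon})$ as $t\to\infty$, for some $\epsilon\in(0,1)$.
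\end{thm}

\begin{proof}
Consider the condition that, for some $K\ge1$,
\begin{equation}\label{abs}
\int_0^t\norm{T_sx}ds\le Kt\norm{x}\qquad(x\in X,\ t>0).
\end{equation}
Applied to $T_rx$ with $r\in[a,b]$, it gives $\int_{b+1}^t\|T_sx\|\,ds\le K(t-a)\|T_rx\|$. Averaging over $r$ yields \eqref{window} with $p=1$. By Lemma \ref{iterate}, it therefore suffices to prove \eqref{abs} for the semigroup or for its adjoint. The lemma does apply to the adjoint, since $s\mapsto\|T_s^*y\|$ is lower semicontinuous for each $y\in X^*$.

(1) We check \eqref{abs} as in \cite{AC}. Let $x\in X_+$ and $z=T_{t_x}x$. By the additivity of the norm and Lemma \ref{cesaro},
\[
\int_0^t\norm{T_sz}ds=\norm{\int_0^tT_sz\,ds}\le eCt\norm{z}.
\]
So $\sup_{t>0}t^{-1}\int_0^t\|T_sx\|\,ds$ is finite for $x\in X_+$, and hence for all $x\in X$. The uniform boundedness principle gives \eqref{abs}.

(2) We may assume that $T_u\ge0$ for $u\ge1$. Let $y\in X^*_+$ and $B=\{x\in X_+:\|x\|\le1\}$. Since $B$ is stable under $\vee$, the nonnegative continuous functions $s\mapsto\langle T_sx,y\rangle$, $x\in B$, form an upward directed family on $[1,\infty)$. Its supremum is $\|T_s^*y\|$. Lebesgue integration commutes with suprema of upward directed families of nonnegative continuous functions \cite[Proposition 7.12]{Folland}. Thus, by \eqref{ces},
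\[
\int_1^t\norm{T_s^*y}ds=\sup_{x\in B}\left\langle\int_1^tT_sx\,ds,\,y\right\rangle\le eCMt\norm{y}\qquad(t\ge1).
\]
The bound extends to all $y\in X^*$, because $|T_s^*y|\le T_s^*|y|$ for $s\ge1$. As $\|T_s^*\|\le M$ on $[0,1]$, the adjoint semigroup satisfies \eqref{abs} with $K=(eC+1)M$.
\end{proof}

\end{document}
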